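\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\pa}{\partial}
\newcommand{\IF}{\mathcal{I}_F}
\newcommand{\IFp}{\mathcal{I}_{F'}}
\newcommand{\fgr}{R[[\La]]_F}
\newcommand{\ex}{\tau_d^{F\to F'}}

\title[Exponents via Demazure operators]{Exponents between formal group laws\\ via Demazure operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Malag\'on-L\'opez, Zainoulline and Zhong attached exponents to a Weyl group
and a pair of formal group laws, and bounded them in the classical types and in
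type $G_2$. We give a short proof of their bounds which does not require
knowing the invariants of the formal group algebra. It uses instead that the
ideal generated by the invariants is stable under Demazure operators. The proof
allows torsion in the coefficient ring, and in type $G_2$ it replaces a bound
growing with the degree by the constant $2$.
\end{abstract}

\maketitle

\section{Introduction}

A root system with weight lattice $\La$ and a formal group law $F$ over a
commutative ring $R$ determine a power series ring $\fgr$ with an action of the
Weyl group $W$, the {\em formal group algebra} of \cite{CPZ}. The invariants
without constant term generate an ideal $\IF^W$. Its leading forms of degree
$d$ make up a submodule $(\IF^W)^{(d)}$ of the symmetric power $S^d_R(\La)$.
The {\em exponent} $\ex$ is the least positive integer which multiplies
$(\IFp^W)^{(d)}$ into $(\IF^W)^{(d)}$.

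For the multiplicative and additive laws this number was introduced by Baek,
Neher and Zainoulline \cite{BNZ}, who identified it in degree $2$ with the
Dynkin index. The general definition is due to Malag\'on-L\'opez, Zainoulline
and Zhong. Their main theorem \cite[Thm.~8.10]{MZZ}, stated for rings of
characteristic other than $2$, asserts the following. The exponent divides $2^d$
in type $B_n$, and in type $D_n$ when $d<n$. In type $G_2$ it divides
$2^{\zeta_d}$, where $\zeta_d\ge 1$ grows quadratically with $d$. It equals $1$
in types $A_n$, $B_n$, $C_n$, $D_n$, $G_2$ when the torsion index is invertible
in $R$.

The proof in \cite{MZZ} starts by determining the rings of invariants with the
torsion index inverted. This uses Demazure's theorem \cite{Dem} that they are
polynomial rings, and Jacobian computations in types $D_n$ and $G_2$. It then
bounds the denominators needed to express an invariant through the generators,
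with a separate induction for $G_2$, and finally passes from the invariants to
the ideal. The erratum \cite{BZZ} and Zhong's work on spin flags \cite{Zh} rest
on the same analysis of invariants.

Our purpose is to prove the theorem without that analysis. We use inclusions
\[
Q^{(d)}\ \subseteq\ (\IF^W)^{(d)}\ \subseteq\ K^{(d)}
\]
whose outer terms do not involve $F$. Here $Q$ is generated by elementary
symmetric polynomials, and $K^{(d)}$ is the common kernel of the $d$-fold
divided differences. The Leibniz rule shows that the outer terms agree in types
$A$ and $C$. We then reduce $B_n$ to $C_n$, $G_2$ to $A_2$, and $D_n$ (for
$d<n$) to $B_n$. An explicit substitution handles the remaining degrees in type
$D_n$. Beyond the basic description of $\fgr$, the proof uses only the
fundamental theorem on symmetric polynomials and the classical formula
\eqref{eq:long} for the longest divided difference.

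The result, Theorem~\ref{thm:main}, improves the bound for $G_2$ to $2$ and adds
a bound for $D_n$ in all degrees. It holds over every commutative ring, except
that in type $C_n$ (which includes $A_1$) the element $2$ must not be a zero
divisor. This is how the hypothesis of \cite{MZZ} has to be read in that type,
since the assertion fails over every other ring (Example~\ref{ex:C}).

Several ingredients come from earlier work. Formal Demazure operators, their
linearity over the invariants and their comparison with the classical operators
of \cite{BGG,Dem} are due to Calm\`es, Petrov and Zainoulline
\cite[\S\S3--4]{CPZ}, following Bressler and Evens \cite{BE}. The regularity of
the elements $x_\al$ is observed in \cite[Lem.~2.2]{CZZ}. Lemma~\ref{lem:AC} is
a case of Demazure's description of the kernel of the characteristic map, and
its proof is a variant of his method. The explicit invariants and the change of
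lattice at the cost of $2^d$ appear in \cite{MZZ}, and Lemma~\ref{lem:B} for
$R=\Z$ is in \cite{BZZ}. We prove each of these facts in the form needed.

Section~\ref{sec:exp} contains the definitions and the substitution argument,
which also shows that exponents always exist. Section~\ref{sec:dem} proves the
two inclusions and treats types $A$ and $C$. Section~\ref{sec:main} carries out
the reductions and proves the theorem.

\section{Formal group algebras and exponents}\label{sec:exp}

This section fixes notation and bounds exponents by means of equivariant
substitutions.

\medskip

Let $R$ be a commutative ring and let $F$, $F'$ be one-dimensional commutative
formal group laws over $R$. Let $W$ be a finite group acting on a lattice $\La$.
The complete $R$-algebra $\fgr$ has generators $x_\la$, $\la\in\La$, and
relations $x_0=0$ and $x_{\la+\mu}=F(x_\la,x_\mu)$. The group acts by
$w(x_\la)=x_{w\la}$. For every basis $\la_1,\dots,\la_n$ of $\La$ one has
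$\fgr=R[[x_{\la_1},\dots,x_{\la_n}]]$ \cite[Cor.~2.12]{CPZ}.

Write $\IF$ for the ideal of series without constant term. The map
$\la\mapsto x_\la$ identifies the symmetric algebra $S=S^*(\La)\otimes_\Z R$
with $\bigoplus_d\IF^d/\IF^{d+1}$ \cite[Lem.~4.2]{CPZ}. Thus every element of
$\IF^d$ has a {\em class} in the homogeneous component $S^d$.

\begin{definition}(cf.\ \cite[Def.~5.1]{MZZ})
Let $\IF^W$ be the ideal of $\fgr$ generated by the $W$-invariant elements of
$\IF$, and let $(\IF^W)^{(d)}\subseteq S^d$ be the module of classes of elements
of $\IF^W\cap\IF^d$. The {\em exponent} $\ex$ is the least positive integer $N$
with
\[
N\cdot(\IFp^W)^{(d)}\subseteq(\IF^W)^{(d)}.
\]
It divides every other integer with this property.
\end{definition}

\begin{remark}
The deformation map $\Phi_d^{F\to F'}$ of \cite{MZZ} is the identity of $S^d$
under our identifications. The definition there also asks that $N$ be prime to
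the characteristic of $R$. If such an $N$ exists, the two definitions give the
same number. In characteristic zero or odd characteristic,
Theorem~\ref{thm:main} supplies one.
\end{remark}

Let $M$ denote the set $\IF$ with the addition $(u,v)\mapsto F'(u,v)$. It is an
abelian group on which $W$ acts, and taking classes is a $W$-equivariant
homomorphism $M\to S^1$.

\begin{lemma}\label{lem:subst}
Let $N$ be an integer and let $\varphi\colon\La\to M$ be a $W$-equivariant
homomorphism such that $\varphi(\la)$ has class $N\la$ for all $\la$. Then
$\ex\mid N^d$.
\end{lemma}

\begin{proof}
The substitution $x_\la\mapsto\varphi(\la)$ respects the relations of
$R[[\La]]_{F'}$, so it defines a $W$-equivariant $R$-algebra homomorphism
$R[[\La]]_{F'}\to\fgr$. This homomorphism sends $\IFp^W\cap\IFp^d$ into
$\IF^W\cap\IF^d$ and induces multiplication by $N^d$ on $S^d$.
\end{proof}

\begin{example}
Define a homomorphism $\varphi_0\colon\La\to M$ on a basis by
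$\la_i\mapsto x_{\la_i}$, and average it in the usual way:
$\varphi(\la)=\sum_{w\in W}w\varphi_0(w^{-1}\la)$, the sum being taken in $M$.
The lemma gives $\ex\mid |W|^d$. So exponents exist over any ring. In
characteristic zero this recovers \cite[Thm.~5.4]{MZZ}.
\end{example}

\section{Demazure operators and invariants}\label{sec:dem}

Here we enclose $(\IF^W)^{(d)}$ between two modules independent of $F$, and show
that they coincide in types $A$ and $C$.

\medskip

From now on $W$ is a Weyl group and $\La$ is the weight lattice, in the
following standard coordinates (with $i\ne j$ throughout).
\begin{itemize}
\item $A_n$, $n\ge2$. The lattice is generated by $e_1,\dots,e_{n+1}$ with the
single relation $\sum e_i=0$. The roots are $e_i-e_j$.
\item $C_n$, $n\ge1$, where $C_1=A_1$. The lattice has basis $e_1,\dots,e_n$.
The roots are $\pm e_i\pm e_j$ and $\pm2e_i$.
\item $B_n$, $n\ge3$, and $D_n$, $n\ge4$. The lattice is generated by that of
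$C_n$ and $\frac12\sum e_i$. The roots are $\pm e_i\pm e_j$, together with
$\pm e_i$ for $B_n$.
\item $G_2$. The lattice is that of $A_2$. The roots are $e_i-e_j$ (long) and
$\pm e_i$ (short). The reflection in a short root is minus a transposition.
\end{itemize}
The group $W$ permutes the $e_i$ in type $A_n$, and permutes them up to sign in
the other types. In all cases any two of the $e_i$ belong to a common basis of
$\La$. Hence every root belongs to a basis of $\La$, except for $\pm2e_i$ in
type $C_n$.

For a root $\al$ with reflection $s_\al$, the divided difference
$\pa_\al f=(f-s_\al f)/\al$ is an operator on $S^*(\La)$. We extend it
$R$-linearly to $S$. It lowers degrees by one and satisfies the Leibniz rule
\begin{equation}\label{eq:leib}
\pa_\al(gf)=\pa_\al(g)\,f+s_\al(g)\,\pa_\al(f).
\end{equation}
For a sequence of roots $J=(\al_1,\dots,\al_m)$ put
$\pa_J=\pa_{\al_1}\cdots\pa_{\al_m}$.

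\begin{definition}
Let
\[
K^{(d)}=\{f\in S^d\mid \pa_Jf=0\text{ for every sequence $J$ of $d$ roots}\}.
\]
For $k\ge1$ let $\theta_k$ be the $k$-th elementary symmetric polynomial in the
$e_i$ in type $A_n$, and in the $e_i^2$ in the other types. Let $Q\subseteq S$
be the ideal generated by the $\theta_k$, and put $Q^{(d)}=Q\cap S^d$.
\end{definition}

Note that $K^{(0)}=0$ and $\pa_\al K^{(d)}\subseteq K^{(d-1)}$.

\begin{lemma}\label{lem:incl}
In type $C_n$ assume that $2$ is not a zero divisor in $R$. Then in all the
types above, and for every $F$,
\[
Q^{(d)}\subseteq(\IF^W)^{(d)}\subseteq K^{(d)}.
\]
\end{lemma}

\begin{proof}
The $k$-th elementary symmetric polynomial in the $x_{e_i}$ (type $A_n$), or in
the $-x_{e_i}x_{-e_i}$ (other types), is $W$-invariant and has class $\theta_k$.
This gives the first inclusion.

Let $\al$ be a root. Since $s_\al\la-\la\in\Z\al$, the element $x_\al$ divides
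$x_\la-s_\al x_\la$ for all $\la$. It therefore divides $u-s_\al u$ for all
$u\in\fgr$, because a difference $u(X)-u(Y)$ of power series lies in the ideal
generated by the $X_i-Y_i$. By the description of the roots, $\al$ is not a zero
divisor in $S$. So multiplication by $x_\al$ raises the order of any nonzero
series by exactly one. Consequently the {\em formal Demazure operator}
\[
\Delta_\al u=(u-s_\al u)/x_\al
\]
is well defined, maps $\IF^m$ to $\IF^{m-1}$, and induces $\pa_\al$ on classes.
It satisfies the rule \eqref{eq:leib} and kills invariants, so it preserves
$\IF^W$.

Now let $u\in\IF^W\cap\IF^d$ have class $f$, and let $J=(\al_1,\dots,\al_d)$.
Then $\pa_Jf$ is the constant term of
$\Delta_Ju=\Delta_{\al_1}\cdots\Delta_{\al_d}u$. This series lies in
$\IF^W\subseteq\IF$, so $\pa_Jf=0$.
\end{proof}

We use the following classical identity; see \cite[\S4]{Dem} or
\cite[Ch.~IV, \S1]{Hil}. If $s_{\al_1}\cdots s_{\al_l}$ is a reduced expression
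for the longest element of $W$ and $\pa_{w_0}=\pa_{\al_1}\cdots\pa_{\al_l}$,
then
\begin{equation}\label{eq:long}
\pa_{w_0}(g)=\frac{\sum_{w\in W}\det(w)\,w(g)}{\prod_{\al>0}\al}
\qquad\text{for all }g\in S^*(\La).
\end{equation}

\begin{lemma}\label{lem:AC}
In types $A_n$ and $C_n$ we have $K^{(d)}\subseteq Q$ over every commutative
ring $R$.
\end{lemma}

\begin{proof}
Write $g\in S^*(\La)$ as an integral polynomial in the $e_i$, and evaluate the
right side of \eqref{eq:long} with the $e_i$ as independent variables. The
result is an integral symmetric polynomial in the $e_i$ (type $A_n$) or in the
$e_i^2$ (type $C_n$), hence an integral polynomial in the $\theta_k$. By
$R$-linearity, $\pa_{w_0}(S^{l+d})\subseteq Q$ for $d\ge1$.

Put $p=e_1^ne_2^{n-1}\cdots e_n$ in type $A_n$ and
$p=e_1^{2n-1}e_2^{2n-3}\cdots e_n$ in type $C_n$. By Vandermonde's formula, the
numerator of \eqref{eq:long} for $g=p$ is $\prod_{i<j}(e_i-e_j)$, respectively
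$\prod_i2e_i\prod_{i<j}(e_i^2-e_j^2)$. This is the product of the positive
roots, so $\pa_{w_0}(p)=1$.

We induct on $d$, starting from $K^{(0)}=0$. Let $f\in K^{(d)}$ with $d\ge1$.
Repeated use of \eqref{eq:leib} gives
\[
\pa_{w_0}(pf)=f+\sum_Jg_J\,\pa_Jf,\qquad g_J\in S,
\]
where $J$ runs over the nonempty subsequences of $(\al_1,\dots,\al_l)$. The left
side lies in $Q$, and so does each $\pa_Jf$ by induction. Hence $f\in Q$.
\end{proof}

\section{Exponents of root systems}\label{sec:main}

Three reductions to the preceding section lead to the theorem. In each of them
$R$ is an arbitrary commutative ring.

\begin{lemma}\label{lem:B}
In type $B_n$ we have $2^dK^{(d)}\subseteq Q$.
\end{lemma}

\begin{proof}
Let $L=\bigoplus\Z e_i$ be the weight lattice of $C_n$, so that
$2\La\subseteq L\subseteq\La$. Let $\psi\colon S^d(\La)\to S^d(L)$ be induced by
$\la\mapsto2\la$. Take a sequence $J$ of $d$ roots of $C_n$, of which $m$ are
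long. Halving the long ones gives a sequence $J'$ of roots of $B_n$. Over $\qq$
we have $\psi=2^d$ and $\pa_J=2^{-m}\pa_{J'}$. Thus
\[
\pa_J\circ\psi=2^{d-m}\,\pa_{J'}\colon S^d(\La)\to\Z,
\]
and since $m\le d$ this identity can be tensored with $R$. If $f\in K^{(d)}$, it
follows that $\pa_J\psi(f)=0$ for all $J$. By Lemma~\ref{lem:AC}, $\psi(f)$ lies
in the ideal of $S^*(L)\otimes R$ generated by the $\theta_k$. Its image in $S$
is $2^df$.
\end{proof}

\begin{lemma}\label{lem:G}
In type $G_2$ we have $2K^{(d)}\subseteq Q$.
\end{lemma}

\begin{proof}
Put $\sigma_2=e_1e_2+e_1e_3+e_2e_3$ and $\sigma_3=e_1e_2e_3$, so that
$\theta_1=-2\sigma_2$ and $\theta_3=\sigma_3^2$. Let $f\in K^{(d)}$. The long
roots form a system of type $A_2$, so Lemma~\ref{lem:AC} gives
$f=\sigma_2a+\sigma_3b$ with $a\in S^{d-2}$ and $b\in S^{d-3}$. If $d<3$, then
$b=0$ and we are done.

Let $d\ge3$. Multiplication by $\sigma_2$ commutes with every $\pa_\al$, and
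multiplication by $\sigma_3$ commutes with $\pa_\al$ for long $\al$. The
operator $E=\pa_{e_3-e_1}\pa_{e_2-e_1}\pa_{e_1}$ acts by
$\sigma_3\mapsto2e_2e_3\mapsto2e_3\mapsto2$. For any sequence $J$ of $d-3$ long
roots we have $E\pa_Ja=0$ and $\pa_Jb\in R$ by degree, so
\[
0=E\pa_Jf=2\,\pa_Jb.
\]
Let $\mathfrak a=\{r\in R\mid 2r=0\}$. Lemma~\ref{lem:AC} for $A_2$ over
$R/\mathfrak a$ now shows that $b\in(\sigma_2,\sigma_3)+\mathfrak aS$. Therefore
$2f\in(2\sigma_2,\sigma_3^2)\subseteq Q$.
\end{proof}

\begin{lemma}\label{lem:D}
In type $D_n$ with $d<n$, the module $(\IF^W)^{(d)}$ is contained in the module
$K^{(d)}$ of type $B_n$.
\end{lemma}

\begin{proof}
The two types have the same lattice, so $\Delta_\al$ acts on $\fgr$ for every
root $\al$ of $B_n$. Let $h$ be $W$-invariant. Since $s_{e_i}s_{e_j}\in W$, the
series $h-s_{e_i}h$ does not depend on $i$. It is therefore divisible by each of
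$x_{e_1},\dots,x_{e_n}$. Any two of these elements belong to a system of
variables of $\fgr$, so each is a non-zero-divisor modulo any other. Hence
$h-s_{e_i}h$ is divisible by their product and lies in $\IF^n$.

Thus $\Delta_\al h\in\IF^{n-1}$ for every root $\al$ of $B_n$, and the Leibniz
rule gives $\Delta_\al(\IF^W)\subseteq\IF^W+\IF^{n-1}$. Iterating, we get
$\Delta_J(\IF^W)\subseteq\IF^W+\IF^{n-d}\subseteq\IF$ for any sequence $J$ of
$d$ such roots. We conclude by taking constant terms, as in
Lemma~\ref{lem:incl}.
\end{proof}

The torsion index $t$ equals $1$ in types $A_n$ and $C_n$, and is even in types
$B_n$ ($n\ge3$), $D_n$ ($n\ge4$) and $G_2$ \cite{Dem}.

\begin{theorem}\label{thm:main}
Let $F$ and $F'$ be formal group laws over a commutative ring $R$, and let
$d\ge1$. In type $C_n$ \textup{(}including $A_1=C_1$\textup{)} assume that $2$
is not a zero divisor in $R$.
\begin{itemize}
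\item[(a)] In types $A_n$ and $C_n$, $\ex=1$.
\item[(b)] In type $B_n$, and in type $D_n$ with $d<n$, $\ex\mid2^d$.
\item[(c)] In type $G_2$, $\ex\mid2$.
\item[(d)] In type $D_n$, $\ex\mid4^d$ for all $d$.
\end{itemize}
In particular, in all these types $\ex=1$ for every $d$ if $\frac1t\in R$.
\end{theorem}

\begin{proof}
Let $N=1$, $2^d$, $2$ in cases (a), (b), (c) respectively. Then
\[
N\cdot(\IFp^W)^{(d)}\subseteq N\cdot K^{(d)}\subseteq Q^{(d)}
\subseteq(\IF^W)^{(d)}.
\]
The outer inclusions are Lemma~\ref{lem:incl}, and the middle one is
Lemma~\ref{lem:AC}, \ref{lem:B} or \ref{lem:G}. In type $D_n$ we take $K^{(d)}$
of type $B_n$ and use Lemma~\ref{lem:D} for the first inclusion. The ideal $Q$
is the same in these two types.

For (d), write $\la\in\La$ as $\frac12\sum m_ie_i$ with $m_i\in\Z$, and put
\[
\varphi(\la)=\sum_i m_i\,(x_{e_i}-x_{-e_i}),
\]
all operations being taken in the group $M$. This homomorphism commutes with
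signed permutations, and $\varphi(\la)$ has class $4\la$. So
Lemma~\ref{lem:subst} applies with $N=4$.

The last assertion is (a) in types $A_n$ and $C_n$. In the other types
$\frac1t\in R$ makes $2$ invertible, so the bounds above are units of $R$ and
$(\IFp^W)^{(d)}\subseteq(\IF^W)^{(d)}$.
\end{proof}

\begin{example}\label{ex:C}
The assumption in type $C_n$ is necessary. Suppose that $2r=0$ for some nonzero
$r\in R$, as happens in the ring $\Z[r]/(2r)$ of characteristic zero. For the
additive law $F_a$, the element $r\sum x_{e_i}$ is invariant, so
$(\mathcal I_{F_a}^W)^{(1)}\ne0$. For $F_m(u,v)=u+v-uv$ we have
$x_{-e_i}=-x_{e_i}-x_{e_i}^2-\cdots$. If a series has coefficients $a$ and $b$
at $x_{e_i}$ and $x_{e_i}^2$, then changing the sign of $e_i$ replaces $b$ by
$b-a$. So invariants have no linear terms, and $(\mathcal I_{F_m}^W)^{(1)}=0$.
Hence $\tau_1^{F_m\to F_a}\ne1$, although $t=1$.
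\end{example}

\begin{remark}
The constant in (c) cannot be lowered. Over $\Z$ the exponent
$\tau_2^{F_m\to F_a}$ is the Dynkin index \cite[Thm.~4.4]{BNZ}, which is $2$ for
$G_2$.
\end{remark}

\end{document}
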